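\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setenumerate{leftmargin=*,label=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\A}{\mathscr A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\DeclareMathOperator{\PMod}{PMod}

\begin{document}
\title{Thickness and divergence of prescribed arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apart from sporadic cases, the prescribed arc graph $\A(\Sigma,\Gamma)$ is known to be hyperbolic exactly when $\Gamma$ is not bipartite. We show that in the bipartite case a single integer decides whether it is hyperbolic, relatively hyperbolic or thick. The order of thickness is $1$ or $2$, we determine which, and the largest divergence of a pseudo-Anosov orbit is accordingly quadratic or cubic. The classification, with the exact order of thickness, extends to every admissible multiarc and curve graph. The statement about divergence does not: we construct a graph of order $2$ whose largest divergence is $n^3/\log n$.
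\end{abstract}

\maketitle

\section{Introduction, definitions and main results}

Let $\Sigma=\Sigma_g^b$ be a compact, connected, orientable surface, and let $\Gamma$ be a graph, possibly with loops, on the set of its boundary components. An essential simple arc is \emph{$\Gamma$-allowed} if its ends lie on components adjacent in $\Gamma$. The \emph{prescribed arc graph} $\A(\Sigma,\Gamma)$ has the isotopy classes of such arcs as vertices, with edges given by disjointness. We assume that $\chi(\Sigma)\le-1$, that $\Sigma\ne\Sigma_0^3$, and that $\Gamma$ has an edge.

Kopreski \cite{Ka} proved that $\A(\Sigma,\Gamma)$ is connected and unbounded and that, with sporadic exceptions, it is hyperbolic if and only if $\Gamma$ is not bipartite. We classify all of the remaining graphs.

\begin{definition}
Let $k$ be the number of isolated vertices of $\Gamma$, and let $\zeta\in\{0,1,2\}$ be the number of vertices that lie on every edge. The \emph{surplus} of $(\Sigma,\Gamma)$ is $s=g+k-\zeta$.
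\end{definition}

\begin{thm}\label{thm:main}
If $\Gamma$ is not bipartite or $\Sigma=\Sigma_0^4$, then $\A(\Sigma,\Gamma)$ is hyperbolic. Otherwise it is
\begin{enumerate}
\item hyperbolic if $s<0$;
\item relatively hyperbolic, and not hyperbolic, if $s=0$;
\item thick of order exactly $1$ if $s>0$ and $g+\zeta>0$;
\item thick of order exactly $2$ if $s>0$ and $g=\zeta=0$.
\end{enumerate}
\end{thm}

The list of hyperbolic cases is Kopreski's; for $\Sigma_0^4$ see \cite[\S5]{Ka} and \cite[\S1]{Kc}. The smallest examples of (iv) are on $\Sigma_0^5$, for instance with $\Gamma$ two disjoint edges and an isolated vertex.

The last two cases are also separated by divergence. Fix a vertex $x$ and a pseudo-Anosov $\varphi\in\PMod(\Sigma)$. Let $D_\varphi(n)$ be the least length of a path from $\varphi^{-n}x$ to $\varphi^nx$ that stays at distance at least $\delta n$ from $x$. Here $\delta>0$ is any sufficiently small constant. The symbols $\preceq$ and $\asymp$ compare functions for large $n$, up to multiplicative constants.

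\begin{thm}\label{thm:div}
In case (iii) of Theorem~\ref{thm:main}, $D_\varphi(n)\asymp n^2$ for every $\varphi$. In case (iv), $n^2\preceq D_\varphi(n)\preceq n^3$ for every $\varphi$, and both rates occur. The rate is cubic whenever $\varphi$ remains pseudo-Anosov after the isolated boundary components are capped with disks.
\end{thm}

We prove these results in a wider setting. Let $3g-3+b\ge1$. Following \cite{Kb}, a connected graph $\A$ is \emph{admissible} if its vertices are systems of disjoint essential arcs and curves on $\Sigma$, the group $G=\PMod(\Sigma)$ acts on it, and adjacent vertices have uniformly bounded intersection number. Prescribed arc graphs are admissible.

\begin{definition}
A \emph{witness} for $\A$ is a connected essential subsurface, possibly an annulus or $\Sigma$ but not a pair of pants, that cannot be isotoped off any vertex. The \emph{disjointness graph} joins two distinct witnesses when they have disjoint representatives. A \emph{class} is a component $c$ of this graph with more than one vertex, and $H_c\le G$ is its stabilizer.
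\end{definition}

\begin{thm}\label{thm:general}
An admissible graph $\A$ is
\begin{enumerate}
\item hyperbolic if there are no classes;
\item relatively hyperbolic, and not hyperbolic, if there are classes and every $H_c$ preserves a multicurve;
\item thick of order exactly $1$ if some $H_c$ acts coboundedly on $\A$;
\item thick of order exactly $2$ in all other cases.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:div} suggests that order $2$ should always come with a pseudo-Anosov of cubic divergence. This is false.

\begin{thm}\label{thm:log}
There is an admissible graph on $\Sigma_0^7$, thick of order exactly $2$, in which $D_\varphi(n)\preceq n^3/\log n$ for every pseudo-Anosov $\varphi\in G$, and $D_\varphi(n)\asymp n^3/\log n$ for some $\varphi$.
\end{thm}

Section~\ref{sec:classes} describes the groups $H_c$, and Section~\ref{sec:upper} deduces the upper bounds. Section~\ref{sec:lower} develops the counting argument behind the lower bounds on divergence, which Section~\ref{sec:order} uses to finish Theorem~\ref{thm:general}. Section~\ref{sec:pac} proves Theorems~\ref{thm:main} and~\ref{thm:div}, and Section~\ref{sec:log} proves Theorem~\ref{thm:log}. We do not compute $D_\varphi$ for every $\varphi$ in case (iv) of Theorem~\ref{thm:main}, nor the largest divergence of every admissible graph.

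\subsection{Motivation and earlier work}
Kopreski \cite{Kb}, extending Vokes \cite{V}, showed that admissible graphs are hierarchically hyperbolic, which gives part (i) of Theorem~\ref{thm:general}. The closest result to the other parts is that of Russell and Vokes \cite{RV}. They treat graphs of multicurves that are invariant under the full mapping class group and have no annular witnesses, and show that each is hyperbolic, relatively hyperbolic, thick of order $1$, or thick of order \emph{at most} $2$. Every non-hyperbolic prescribed arc graph has annular witnesses, so their theorem does not apply. Theorem~\ref{thm:general} removes both hypotheses and decides the order. For pants graphs the classification was completed by Brock and Masur \cite{BrM} and by Sultan \cite{S}. Sultan found the example of order $2$, on $\Sigma_2^1$, and showed that its divergence is superquadratic and at most cubic.

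The use of a graph of disjoint witnesses and of filling punctures comes from \cite{RV}. Our upper bounds on divergence follow the method of \cite{DR,BD}, and quadratic lower bounds of the kind proved here are known \cite{RST}. The cubic bound is in the spirit of Levcovitz's hyperplane counts in cube complexes \cite{L}. Defining the counting functions as suprema is an idea borrowed from \cite{HHP}.

\subsection{Thickness}
A family $\LL$ of subsets of a metric space is \emph{uniformly wide} if two conditions hold. First, for some $\kappa$, every point of each $L\in\LL$ is within $\kappa$ of a bi-infinite $(\kappa,\kappa)$-quasi-geodesic in $L$. Second, every ultralimit of spaces $(L_n,d/s_n)$, with $L_n\in\LL$ and $s_n\to\infty$, is connected and has no cut point.

A space is a \emph{$\tau$-network} of a family of subsets if their $\tau$-neighborhoods cover it, and any two of the subsets are joined by a finite chain in which consecutive $\tau$-neighborhoods have unbounded intersection. A space is \emph{thick of order $0$} if it is wide, and \emph{of order at most $1$} if it is a network of a uniformly wide family. It is \emph{of order at most $2$} if it is a network of subsets that are $\tau$-networks, for a single $\tau$, of members of a single uniformly wide family. Thick spaces are not relatively hyperbolic \cite[\S7]{BDM}.

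This is the definition of \cite{BDM} with wide pieces at the bottom level, as in \cite{BD}, and with no quasi-convexity assumption. Our upper bounds on the order also hold with the weaker bottom level of \cite{BDM,RV}. The lower bounds refer to the definition just given.

\subsection{Conventions and a hyperbolic cone-off}
We regard boundary components as punctures and fix an admissible graph $\A$ with metric $d$. Subsurfaces are connected and have essential boundary. The group $G$ has finitely many orbits of vertices, edges, classes, and pairs of disjoint subsurfaces.

By \cite[Theorem 1.3]{Kb}, $\A$ is hierarchically hyperbolic with respect to the projections to curve graphs of witnesses. As in \cite{V}, we index this structure by the unions of pairwise disjoint witnesses. Other disconnected subsurfaces have bounded curve graphs and may be dropped: in the container and large link axioms, replace a subsurface by the union of its witness components.

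Call a witness \emph{paired} if it lies in a class. Any witness nested in it lies in the same class. Its \emph{product region} $P_W$ consists of the vertices $y$ with $d_V(y,\partial W)$ at most a fixed large constant for every witness $V$ cut by $\partial W$. This is coarsely the image of the set of markings containing $\partial W$ \cite[\S2]{BM}, so the stabilizer of $W$ acts coboundedly on $P_W$. Hence $H_c$ acts coboundedly on $P_c=\bigcup_{W\in c}P_W$.

For a set $\mathscr S$ of classes, let $d_{\mathscr S}$ be the metric obtained by adding an edge between any two vertices of $P_W$, for each $W$ in a class of $\mathscr S$. Let $Z$ be the graph obtained from the set of all classes. By \cite[\S3]{ABD}, $Z$ is hyperbolic, and $\A$ has a second hierarchically hyperbolic structure whose maximal domain is $Z$ and whose other unbounded domains are the paired witnesses. A \emph{domain} will mean $Z$ or a paired witness. We write $y_W$ for a point in the projection of $y$ to $W$, and $[y,z]_W$ for a geodesic from $y_W$ to $z_W$. For some constant $E$ the following hold; see \cite{BHS2}.
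\begin{enumerate}[label=(H\arabic*)]
\item The spaces of the domains are $E$-hyperbolic, and the projections are uniformly coarsely Lipschitz. For any large threshold, $d(y,z)$ agrees up to multiplicative and additive constants with the sum of those $d_W(y,z)$ that exceed it.
\item Suppose $U$ and $V$ \emph{overlap}, that is, are neither nested nor disjoint, and $d_U(x,y),d_V(x,y)\ge E$. After possibly exchanging $U$ and $V$, every $z$ satisfies $\min\{d_U(z,y),d_V(z,x)\}\le E$.
\item If $V$ is properly nested in $U$, there is a set $\rho^V_U$ of diameter at most $E$ that comes within $E$ of $[y,z]_U$ whenever $d_V(y,z)\ge E$. Here $\rho^V_Z=P_V$.
\item Any two vertices are joined by a \emph{hierarchy path}: an edge path that is a uniform quasi-geodesic and projects to a uniform unparametrized quasi-geodesic in each domain. There is a coarsely Lipschitz \emph{median} $\mu(x,y,z)$ that projects close to the center of the corresponding triangle in each domain.
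\item If $W\in c$ and $y,z\in P_W$, then $d_V(y,z)\le E$ for every domain $V\notin c$. Conversely, a common bound on these distances gives a bound on $d_c(y,z)$ \cite[Proposition 2.4]{BHS1}.
\end{enumerate}
A pseudo-Anosov $\varphi$ is loxodromic on $Z$, since $Z$ has a coarsely Lipschitz equivariant map to the curve graph. Also, $d_W(\varphi^ix,\varphi^jx)$ is bounded over all $i,j$ and all paired $W$ \cite{MM}.

\section{Classes of disjoint witnesses}\label{sec:classes}

\begin{definition}
A \emph{half} is a proper subsurface that has connected complement and contains a witness, possibly an annulus parallel to its boundary. A \emph{pair} consists of two disjoint halves $Y,Y'$, and its \emph{middle} is the closure of $\Sigma\setminus(Y\cup Y')$. A pair is \emph{thin} if its middle is a union of annuli, possibly with punctures.
\end{definition}

Each component of the middle meets both halves. Each witness in $Y$ is equal to or disjoint from each witness in $Y'$, so all of these witnesses lie in one component of the disjointness graph. If that component is a class $c$, the pair \emph{belongs} to $c$. Pairs that share a half belong to the same class. The $G$-orbit of a subsurface with connected complement is determined by its \emph{type}: its genus, its number of boundary curves, and its set of punctures.

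For a puncture $p$, let $N_p$ be its point-pushing subgroup. This is a finitely generated normal subgroup of $G$. If there is a class then $3g-3+b\ge2$, and $N_p$ contains a pseudo-Anosov \cite{Kra}.

\begin{lem}\label{lem:gen}
Let $m$ be a union of $\ell\ge2$ disjoint curves that forms the common boundary of two complementary connected surfaces in $\Sigma$. Then $G$ is generated by twists about curves that either miss $m$ or meet it in exactly two points, on different components.
\end{lem}

\begin{proof}
Suppose first that $\Sigma$ is closed, and write it as the double of a disk with $g$ holes in a row. Lickorish's generators \cite[Chapter 4]{FM} are the twists about the boundaries of the holes, the doubles of arcs joining consecutive holes, and the doubles of arcs joining each hole to the upper edge. If one side of $m$ has genus $h$, we may take $m$ to be the double of $\ell$ arcs, running from the upper edge through the holes $h+1,\dots,h+\ell-1$ to the lower edge. The boundaries of these holes meet $m$ as required, and the other generating curves can be made disjoint from $m$.

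Now add punctures one at a time. Let $p$ be the new puncture, lying on the side $A$. Twists of the two permitted kinds lift to twists of the same kinds, so it suffices to generate $N_p$. The other side is built from a collar of $m$ by attaching bands, and then disks with at most one puncture. It is connected, so after handle slides every band joins different components of $m$. Thus the fundamental group based at $p$ is generated by simple loops in $A$ and simple loops that cross a single band once. The push along such a loop is a product of powers of two permitted twists.
\end{proof}

\begin{lem}\label{lem:middle}
Let $(Y,Y')$ be a pair belonging to $c$.
\begin{enumerate}
\item If the middle contains a puncture $p$, then $N_p\le H_c$.
\item If the pair is not thin, then $H_c=G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we use the tree picture of \cite{KLS}. Enlarge $Y'$ until the middle is a collar of $\partial Y$ containing only the puncture $p$. Fill in $p$, let $A$ and $B$ be the two sides of $\partial Y$, and move $p$ around a loop transverse to $\partial Y$. While $p\in B$, the surface $A$ has the type of $Y$. While $p\in A$, the surface $B$ has the type of $Y'$. At each crossing, slightly shrunken copies of $A$ and $B$ form a pair. Dragging these surfaces back by the isotopy gives a sequence of halves, from $Y$ to its image under the push, in which consecutive terms form pairs. So the push preserves $c$.

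For (ii), some component of the middle has at least three boundary curves or has positive genus. If it has positive genus and only two boundary curves, enlarge $Y'$ along a non-separating arc of that component. After possibly exchanging the halves, the middle then contains an arc $e$ joining different components of $m=\partial Y'$. Let $Y_e$ be the complement of a neighborhood of $Y'\cup e$. It is connected and contains $Y$, so it is a half.

Any other arc $e'$ outside $Y'$ that joins different components of $m$ gives a surface $Y_{e'}$ of the same type, so $(Y_{e'},Y')$ is a pair belonging to $c$. Each twist in Lemma~\ref{lem:gen} preserves either $Y'$ or some $Y_{e'}$, and therefore preserves $c$.
\end{proof}

For distinct disjoint witnesses $U,V$, let $Y(U,V)$ be the complement of the component of $\Sigma\setminus U$ that contains $V$. Then $Y(U,V)\supset U$ and $Y(V,U)\supset V$ form a pair.

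\begin{lem}\label{lem:chain}
Any two of the halves $Y(U,V)$ with $U,V\in c$ are joined by a sequence of such halves in which consecutive terms form pairs.
\end{lem}

\begin{proof}
As $c$ is connected, it suffices to compare $Y(U,V)$ and $Y(U,V')$. They are equal unless $V$ and $V'$ lie in different components of $\Sigma\setminus U$. In that case $V$ and $V'$ are disjoint, and the required sequence is
\[
Y(U,V),\quad Y(V,U)=Y(V,V'),\quad Y(V',V)=Y(V',U),\quad Y(U,V').\qedhere
\]
\end{proof}

\begin{prop}\label{prop:structure}
Suppose that every pair belonging to $c$ is thin. Let $\Sigma_c$ be obtained by filling in all punctures that occur in their middles. Then the boundaries $\partial Y(U,V)$, for $U,V\in c$, are isotopic in $\Sigma_c$ to a single $H_c$-invariant system of curves $m_c$. If no component of $m_c$ is essential in $\Sigma_c$, then $H_c=G$.
\end{prop}

\begin{proof}
The two halves of a pair belonging to $c$ have isotopic boundaries in $\Sigma_c$, so the first claim follows from Lemma~\ref{lem:chain}. The kernel of $G\to\PMod(\Sigma_c)$ is generated by the groups $N_p$ of the filled punctures, so it lies in $H_c$ by Lemma~\ref{lem:middle}. If $m_c$ has no essential component, every twist in $\PMod(\Sigma_c)$ lifts to a twist about a curve missing $\partial Y(U,V)$. Such a twist preserves $c$.
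\end{proof}

Call $c$ \emph{rigid} if the middles of all its pairs consist of unpunctured annuli. Lemma~\ref{lem:middle} and Proposition~\ref{prop:structure} give the following dichotomy.

\begin{cor}\label{cor:dich}
If $c$ is rigid, then $H_c$ preserves the multicurve $m_c\subset\Sigma$, and $c$ consists of the witnesses contained in a side of $m_c$. Otherwise $H_c$ contains a finitely generated normal subgroup of $G$ that contains a pseudo-Anosov. \qed
\end{cor}

\section{Graphs which are relatively hyperbolic or thick}\label{sec:upper}

Fix a vertex $x$. An \emph{element for $c$} is an $f\in G$ that is supported in some $W\in c$ and is loxodromic on the curve graph of $W$. It preserves $P_W$, so it has bounded orbits in $Z$. If two such elements $f,f'$ have distinct disjoint supports, then projecting to these supports shows that $\langle f,f'\rangle x$ is a quasi-isometrically embedded $\Z^2$; compare \cite[\S4.2]{Ka}. We call it a \emph{flat}. Any two elements for $c$ are joined by a sequence in which consecutive terms span flats.

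\begin{prop}\label{prop:relhyp}
If there are classes and all of them are rigid, then $\A$ is relatively hyperbolic and not hyperbolic.
\end{prop}

\begin{proof}
The graph contains a flat, so it is not hyperbolic. Russell's criterion \cite[Theorem 1.1]{R} applies to a hierarchically hyperbolic space whose domains are either unbounded or uniformly bounded. It gives relative hyperbolicity if there is a family of non-maximal domains such that any two orthogonal domains are nested in one member, and no domain is nested in two members.

We use the structure indexed by unions of disjoint witnesses. Among the two sides of $m_c$ and the annuli about its components, let $T_c$ be the union of those that are witnesses. By Corollary~\ref{cor:dich}, the connected witnesses nested in $T_c$ are exactly the members of $c$. The components of two orthogonal domains all lie in one class, so the family $\{T_c\}$ satisfies the criterion.
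\end{proof}

\begin{prop}\label{prop:thick}
If some $H_c$ is cobounded, then $\A$ is thick of order at most $1$. If some class is not rigid, then $\A$ is thick of order at most $2$.
\end{prop}

\begin{proof}
Let $H\le H_c$ be finitely generated, and let $f$ be an element for $c$. For each $h$ in a finite symmetric generating set, choose a nontrivial sequence from $f$ to $hfh^{-1}$ as above. Consider the finitely many flats spanned by consecutive terms. Consecutive flats share an unbounded cyclic orbit, and $\langle hfh^{-1}\rangle x$ is at finite Hausdorff distance from $h\langle f\rangle x$. Hence the $H$-translates of these flats form a network in their union $X_H\supset Hx$. The $G$-translates of finitely many flats are uniformly wide, since their ultralimits are bi-Lipschitz to the plane.

The group $H_c$ is finitely generated: it acts on the connected graph $c$ with finitely many orbits of edges and with finitely generated vertex stabilizers. Taking $H=H_c$ proves the first claim.

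For the second, take $H=N$, the normal subgroup in Corollary~\ref{cor:dich}. For each generator $h$ of $G$, the set $hX_N$ contains $hNx=Nhx$, which is within $d(x,hx)$ of the unbounded set $Nx\subset X_N$. So $\A$ is a network of the translates of $X_N$.
\end{proof}

Call a family of paths indexed by $R$ \emph{remote} if, for some constant $C$, they stay at distance at least $R/C-C$ from $x$.

\begin{lem}\label{lem:detour}
Let $f$ and $f'$ be elements for $c$ and $c'$.
\begin{enumerate}
\item If $c=c'$, then $f^Rx$ and $f'^Rx$ are joined by remote paths of length $O(R)$.
\item If a pseudo-Anosov $\psi$ preserves both $c$ and $c'$, then they are joined by remote paths of length $O(R^2)$.
\end{enumerate}
When $f'=hfh^{-1}$, we may replace $f'^Rx$ by $hf^Rx$.
\end{lem}

\begin{proof}
The last assertion holds because the two points are at distance $d(x,hx)$. For (i), we may assume that $f$ and $f'$ span a flat. Follow two sides of a square, through $f^Rf'^Rx$.

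For (ii), part (i) gives a path from $f^Rx$ to $\psi f^Rx$. Let $R'=\lfloor R/C'\rfloor$ with $C'$ large. The translates of this path by $\psi^i$, for $0\le i<R'$, form a remote path of length $O(R^2)$ from $f^Rx$ to $\psi^{R'}f^Rx$. Do the same for $f'$. Now join $\psi^{R'}f^Rx$ to $\psi^{R'}f'^Rx$ through $\psi^{R'}x$, along translates of the two cyclic orbits. This last path stays boundedly close to $\psi^{R'}x$ in $Z$, so it too is remote.
\end{proof}

\begin{prop}\label{prop:upper}
If $\varphi$ preserves a class, then $D_\varphi(n)\preceq n^2$. If some class is not rigid, then $D_\varphi(n)\preceq n^3$ for every $\varphi$.
\end{prop}

\begin{proof}
Let $f$ be an element for the class $c$ in question. Lemma~\ref{lem:detour} joins $f^Rx$ to $\varphi f^Rx$ by a remote path, of length $O(R)$ in the first case and $O(R^2)$ in the second. In the second case we take $\psi$ in the normal subgroup of Corollary~\ref{cor:dich}, which preserves both $c$ and $\varphi c$.

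Let $R$ be a large multiple of $n$. The translates of this path by $\varphi^j$, for $-n\le j<n$, join $\varphi^{-n}f^Rx$ to $\varphi^nf^Rx$ at distance at least $n$ from $x$. Complete the path through the points $\varphi^{\pm n}f^ix$, for $0\le i\le R$. The distance of these points from $x$ is linear in $n$, even in $Z$.
\end{proof}

\section{Lower bounds for divergence}\label{sec:lower}

We divide the domains into two kinds, and measure how much of each kind occurs on the way out from a base point. The main point is that, at distance $r$ from the base point, a jump of length proportional to $r$ changes these measurements by only a bounded amount.

In this section $C$ denotes a constant that may change from line to line. It may depend on $\A$, on $\varphi$, and on the map $\beta$ of Theorem~\ref{thm:lower}. It does not depend on the base point, the division, the radius $r$ or $n$.

\subsection{Intervals}
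Fix a base point $x$. Write $|y|_W=d_W(x,y)$, let $(y|z)_W$ be the Gromov product at $x_W$, and put $y\wedge z=\mu(x,y,z)$. Define
\[
I(y)=\{z:\ |z|_W+d_W(z,y)\le|y|_W+\theta\text{ for every domain }W\}.
\]
The constant $\theta$ is chosen so that $I(y)$ contains every $y\wedge z$, every $z\wedge y$, and every hierarchy path from $x$ to $y$.

A vertex is \emph{near} $I(y)$ if it is at uniformly bounded distance from it. If each $z_W$ is uniformly close to $[x,y]_W$, then $z$ is close to $z\wedge y$ by (H1), and so is near $I(y)$. Statements about $I(y)$ apply, with larger constants, to vertices near it. Also by (H1),
\begin{equation}\label{eq:mono}
|z|_W\le|y|_W+C\text{ for all }W\quad\Longrightarrow\quad d(x,z)\le C'd(x,y)+C'.
\end{equation}

\begin{lem}\label{lem:order}
There are constants $K_1,K_2$ such that the following hold for $z,m\in I(y)$.
\begin{enumerate}
\item If $|z|_U\ge|m|_U+K_1$ and $|m|_V\ge|z|_V+K_1$, then $U$ and $V$ are distinct disjoint witnesses.
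\item If $(y|w)_Z\ge|z|_Z+K_2$, then $z$ is near $I(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the projections are coarsely in the order $x,m,z,y$ in $U$ and $x,z,m,y$ in $V$, with a long middle gap in each. So $U\ne V$. The distances $d_U(m,y)$ and $d_V(m,x)$ are large, as are $d_V(z,y)$ and $d_U(z,x)$. By (H2), $U$ and $V$ do not overlap. If $V$ were nested in $U$, then by (H3) the set $\rho^V_U$ would be close to both $[x,m]_U$ and $[z,y]_U$, which are far apart. The opposite nesting is symmetric.

For (ii), apply (i) with $m=y\wedge w$ and $V=Z$. Since $Z$ is disjoint from no domain, $|z|_U<|m|_U+K_1$ for every $U$. Hence $z_U$ is close to $[x,m]_U$, and so to $[x,w]_U$.
\end{proof}

\subsection{Counting functions}
A \emph{division} labels each class, and each vertex of $Z$, as \emph{low} or \emph{high}. A paired witness takes the label of its class.

Fix a large constant $K$. It must exceed finitely many bounds on projections that arise below, none of which depends on $K$. A move $(y,z)$ between two vertices is \emph{low} if
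\begin{itemize}
\item $d_W(y,z)\le K$ for every high witness $W$, and
\item either $d_Z(y,z)\le K$, or no high vertex is within $10E$ of $[y,z]_Z$.
\end{itemize}
\emph{High} moves are defined symmetrically.

\begin{lem}\label{lem:count}
For each division there are functions $u,v\ge0$ on the vertices of $\A$ with the following properties.
\begin{enumerate}
\item They vanish at $x$, they are $C$-Lipschitz, and $d(x,y)\le C(u(y)+v(y))+C$.
\item If $z\in I(y)$, then $u(z)\le u(y)+C$ and $v(z)\le v(y)+C$.
\item A low move changes $v$ by at most $C$, and a high move changes $u$ by at most $C$.
\item Suppose every vertex of $Z$ is high. Then $|y|_W\le v(y)+C$ for $W=Z$ and for every high witness $W$. If $|y|_W\le K$ for every high witness $W$, then $v(y)=|y|_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=K+E$. For each vertex $w$, fix a geodesic $\gamma_w$ from $x$ to $w$ in $Z$. For a paired witness $W$ let
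\[
f_{W,w}(y)=\min\bigl\{((y|w)_W-M)_+,\ (|w|_W-2M)_+\bigr\}.
\]
Define
\[
u(y)=\sup_w\Bigl(\#\{i\in\Z:1\le i\le(y|w)_Z,\ \gamma_w(i)\text{ is low}\}+\sum_{W\text{ low}}f_{W,w}(y)\Bigr),
\]
and define $v$ in the same way with ``high'' in place of ``low''.

Suppose that $(z|w)_W\le(y|w)_W+K$ for all $W$ in some set of paired witnesses. We claim that, summing over this set,
\begin{equation}\label{eq:sum}
\sum f_{W,w}(z)\le\sum f_{W,w}(y)+C.
\end{equation}
If $f_{W,w}(z)>f_{W,w}(y)$, then $M<(z|w)_W<|w|_W-M+K$. Thus $d_W(x,z)$, $d_W(z,w)$ and $d_W(x,w)$ all exceed $E$. By (H2), no two such $W$ overlap, so their number is bounded in terms of $\Sigma$. Each contributes at most $K$, which proves the claim.

If $z\in I(y)$, then $(z|w)_W\le(y|w)_W+\theta$ for every domain, and (ii) follows from \eqref{eq:sum}.

For a high move $(y,z)$, inequality \eqref{eq:sum} applies in both directions to the low witnesses. Either the products $(y|w)_Z$ and $(z|w)_Z$ differ by at most $K$, or the second alternative in the definition holds. In the latter case, all but boundedly many $\gamma_w(i)$ with $i$ between the two products are within $10E$ of $[y,z]_Z$, and so are not low. This proves (iii) for $u$, and $v$ is symmetric.

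An edge of $\A$ is both a low and a high move, so $u$ and $v$ are finite and Lipschitz. Taking $w=y$ gives
\[
u(y)+v(y)\ge|y|_Z+\sum_{W\text{ paired}}(|y|_W-2M)_+,
\]
and (H1) completes (i). The same choice of $w$ gives the lower bounds in (iv). The upper bound in (iv) holds because $(y|w)_W\le|y|_W$.
\end{proof}

\subsection{Steps and links}
Let $r$ be large. A \emph{step} is a move $(y,y')$ with $d(x,y),d(x,y')\ge r$ and $d(y,y')\le\varepsilon r$. The median is coarsely Lipschitz, so we may fix $\varepsilon>0$ such that every step has $d(x,y\wedge y')\ge r/2$. Let $\eta_1>0$ be small compared with the constants that \eqref{eq:mono} gives for the bounds in Lemma~\ref{lem:order}.

\begin{lem}\label{lem:step}
Let $(y,y')$ be a step, let $m=y\wedge y'$, and let $z\in I(y)$ with $d(x,z)\le\eta_1r$. Put $q=z\wedge y'$. Then either $d(z,q)\le C$, or there is a class $c$ such that $z,q,m$ are pairwise within $C$ in every domain outside $c$. These constants do not depend on $K$.
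\end{lem}

\begin{proof}
In each domain, $q$ is close to whichever of $z$ and $m$ is nearer to $x$. By \eqref{eq:mono}, some $V$ has $|m|_V\ge|z|_V+K_1$. If no $U$ has $|z|_U\ge|m|_U+K_1$, then $z$ is close to $q$. Otherwise every such $U$ is disjoint from every such $V$, by Lemma~\ref{lem:order}, so all of them lie in one class. In every other domain, $z$ and $m$ are close.
\end{proof}

Choose $\eta>0$ so small that two conditions hold for large $r$. If $u(z)+v(z)\le\eta r$, then $I(z)$ lies within $\eta_1r/2$ of $x$. If $d(x,p)\ge\eta_1r/2$, then $u(p)+v(p)\ge2\eta r$.

\begin{definition}
Let $C_1$ be a large constant. A move $(y,y')$ is a \emph{link} if, for every $z\in I(y)$ with $u(z)+v(z)\le\eta r$, some $z'\in I(y')$ satisfies $|u(z')-u(z)|\le C_1$ and $|v(z')-v(z)|\le C_1$.
\end{definition}

If $z$ is near $I(y')$, we may take $z'=z\wedge y'$. In the other cases we will use the following construction.

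\begin{lem}\label{lem:restore}
Let $u(z)+v(z)\le\eta r$, and let $q$ be near $I(z)$. Let $\sigma$ be a path, all of whose vertices are near $I(y')$, from $q$ to a vertex at distance at least $\eta_1r/2$ from $x$. Suppose that the moves $(q,z)$ and $(q,p)$, for $p\in\sigma$, are all low or all high. Then $z'$ exists as in the definition of a link.
\end{lem}

\begin{proof}
Say the moves are low. Then $v$ stays within $C$ of $v(z)$ along $\sigma$. We have $u(q)\le u(z)+C$, while at the end of $\sigma$ we have $u\ge2\eta r-v(z)-C>u(z)$. So some $p\in\sigma$ has $|u(p)-u(z)|\le C$. Take $z'=p\wedge y'$.
\end{proof}

\begin{lem}\label{lem:link}
For every division, every step is a link.
\end{lem}

\begin{proof}
We may assume the second alternative of Lemma~\ref{lem:step}. Apply Lemma~\ref{lem:restore} to a hierarchy path from $q$ to $m$. The moves in question have bounded projections outside $c$, including to $Z$, so they all carry the label of $c$.
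\end{proof}

\begin{lem}\label{lem:many}
Suppose that $d(x,y)\ge r$, that $v(y)\le\eta r/10$, and that $u(y')\le\eta r/10$. Then any chain of links from $y$ to $y'$ has at least $r/C$ terms.
\end{lem}

\begin{proof}
A hierarchy path from $x$ to $y$ contains a vertex $z$ with $|u(z)-\eta r/2|\le C$ and $v(z)\le\eta r/10+C$. Suppose there are at most $\eta r/(10C_1)$ links. We can then carry $z$ through all of them, since $u+v$ stays below $\eta r$. The result is a vertex of $I(y')$ with $u\ge2\eta r/5-C$. This contradicts Lemma~\ref{lem:count}(ii).
\end{proof}

\subsection{Long links}
For the cubic bound, we show that many steps can be merged into a single link. Let $b$ be a $1$-Lipschitz function on $Z$ that varies by at most $C$ on each $P_c$, and let $b(c)$ be one of its values there. The \emph{division at level $t$} calls a vertex or a class low when its $b$-value is at most $t$.

We use a standard inequality \cite[\S5]{Va}. There is $a>0$, depending on the hyperbolicity constant, such that every finite sequence in $Z$ satisfies
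\begin{equation}\label{eq:visual}
e^{-a(y_0|y_j)_Z}\le C\sum_{i<j}e^{-a(y_i|y_{i+1})_Z}\qquad(j\ge1).
\end{equation}

\begin{lem}\label{lem:block}
There is $\varepsilon_0>0$ with the following property. Let $(y_i,y_{i+1})$, for $0\le i<l$, be steps, and put $m_i=y_i\wedge y_{i+1}$. If $\sum_ie^{-a|b(m_i)-t|}\le\varepsilon_0$, then $(y_0,y_l)$ is a link for the division at level $t$.
\end{lem}

\begin{proof}
By (H3) and (H4), there is $B\ge1$ such that any two vertices on a hierarchy path contained in $\{b<t-B\}$ form a low move. The same holds for $\{b>t+B\}$ and high moves. Call $\{|b-t|\le B\}$ the \emph{band}, and put $T=(y_0|y_l)_Z$.

\emph{Claim.} Given $A$, the following holds once $\varepsilon_0$ is small enough. If $p$ lies in the band, is near $I(y_0)$ or $I(y_l)$, and has $d(x,p)\le\eta_1r$, then $T\ge|p|_Z+A$.

By symmetry, assume that $p$ is near $I(y_0)$. Suppose that $j<l$ and $(y_0|y_j)_Z\ge|p|_Z-C$, as is true for $j=0$. Then $p$ and $m_j$ are both close to $[x,y_j]_Z$. If $|m_j|_Z$ were much smaller than $|p|_Z$, then $m_j$ would be near $I(p)$ by Lemma~\ref{lem:order}(ii). By \eqref{eq:mono}, this contradicts $d(x,m_j)\ge r/2$. Therefore
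\[
|m_j|_Z\ge|p|_Z+d_Z(p,m_j)-C\ge|p|_Z+|b(m_j)-t|-C.
\]
The product $(y_i|y_{i+1})_Z$ is within $C$ of $|m_i|_Z$. So, once this estimate is known for all $i\le j$, inequality \eqref{eq:visual} gives
\[
e^{-a(y_0|y_{j+1})_Z}\le C\varepsilon_0e^{-a|p|_Z}.
\]
For small $\varepsilon_0$ this yields $(y_0|y_{j+1})_Z\ge|p|_Z+A$. The constants do not depend on $j$, and the claim follows by induction.

Now let $z\in I(y_0)$ with $u(z)+v(z)\le\eta r$, and take a hierarchy path from $x$ to $z$. By Lemma~\ref{lem:order}(ii), there is a constant $K'$ such that every vertex $p$ of this path with $|p|_Z\le T-K'+1$ is near $I(y_l)$. If $z$ is such a vertex, we are done. Otherwise let $q$ be the first vertex with $|q|_Z\ge T-K'$. Then $q$ is near $I(y_l)$, either by the choice of $K'$ or because $q=x$.

Let $\sigma'$ be the subpath from $q$ to $z$. Let $\sigma$ be a hierarchy path from $q$ to $y_l$, stopped when it first reaches distance at least $\eta_1r/2$ from $x$. Every vertex $p$ of $\sigma\cup\sigma'$ is near $I(y_0)$ or $I(y_l)$, has $d(x,p)\le\eta_1r$, and has $|p|_Z\ge T-C$. By the claim with $A>C$, these two paths avoid the band. They share $q$, so they lie on the same side of it, and Lemma~\ref{lem:restore} applies.
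\end{proof}

\begin{thm}\label{thm:lower}
Every pseudo-Anosov $\varphi\in G$ has $D_\varphi(n)\succeq n^2$. Suppose moreover that there is a Lipschitz equivariant map $\beta:\A\to X$ to a hyperbolic $G$-graph on which $\varphi$ is loxodromic and every $H_c$ has bounded orbits. Then $D_\varphi(n)\succeq n^3$.
\end{thm}

\begin{proof}
Let $r=\delta n$, and take a path of length $\Lambda$ from $\varphi^{-n}x$ to $\varphi^nx$ at distance at least $r$ from $x$. It splits into $N\le C\Lambda/r$ steps $(y_i,y_{i+1})$.

For the first assertion, put $b(y)=d_Z(y,\varphi^{-n}x)-d_Z(x,\varphi^{-n}x)$ and label the classes arbitrarily. For the second, the sets $\beta(P_c)$ are uniformly bounded, so $\beta$ is Lipschitz on $Z$. In that case let $b$ be a fixed positive multiple of
\[
d_X(\beta y,\varphi^{-n}\beta x)-d_X(\beta x,\varphi^{-n}\beta x),
\]
chosen to be $1$-Lipschitz on $Z$. In both cases, for $0\le j\le n$,
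\[
b(\varphi^{-j}x)\le C\qquad\text{and}\qquad b(\varphi^jx)\ge j/C-C.
\]

Use the division at an integer level $t\in[C_2,r/C_2]$, where $C_2$ is large. The orbit of $\varphi$ is a quasi-geodesic in $Z$ and has bounded projections to paired witnesses. So the move $(x,\varphi^{-n}x)$ is low, and $(\varphi^jx,\varphi^nx)$ is high for some $0\le j\le Ct$. Thus $v(\varphi^{-n}x)\le C$ and $u(\varphi^nx)\le Ct\le\eta r/10$. By Lemma~\ref{lem:many}, every chain of links between these two vertices has at least $r/C$ terms. Lemma~\ref{lem:link} now gives $N\ge r/C$, which proves the first assertion.

For the second, give the $i$th step the weight $e^{-a|b(m_i)-t|}$, and let $\omega_t$ be the total weight. Group the steps greedily into maximal blocks of weight at most $\varepsilon_0$, each followed by a single step. By Lemmas~\ref{lem:link} and~\ref{lem:block}, this is a chain of at most $2\omega_t/\varepsilon_0+1$ links. Hence $\omega_t\ge r/C$ for each of at least $r/C$ levels $t$. Each step has bounded weight when summed over all levels, so
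\[
CN\ge\sum_t\omega_t\ge r^2/C^2.
\]
Therefore $\Lambda\succeq n^3$.
\end{proof}

\section{Graphs which are not thick of order $1$}\label{sec:order}

We show that each wide subset of $\A$ selects a class. First note that, for disjoint sets of classes $\mathscr S$ and $\mathscr S'$,
\begin{equation}\label{eq:two}
d\le C_3(d_{\mathscr S}+d_{\mathscr S'}),
\end{equation}
where $C_3$ depends only on $\A$. To see this, call the classes in $\mathscr S$ low and the others high. By (H5), the edges added for $\mathscr S$ are low moves and those added for $\mathscr S'$ are high moves. So $v$ is Lipschitz for $d_{\mathscr S}$ and $u$ is Lipschitz for $d_{\mathscr S'}$, and Lemma~\ref{lem:count}(i) gives \eqref{eq:two}.

\begin{lem}\label{lem:wide}
Let $\LL$ be a uniformly wide family of sets of vertices, and let $0<\alpha<1$. There is $R_0$ such that, whenever $y,y'\in L\in\LL$ and $R=d(y,y')\ge R_0$, some class $c$ has $d_c(y,y')\le\alpha R$.
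\end{lem}

\begin{proof}
In this proof, $e$ denotes constants that may depend on $\LL$ and $\alpha$ but not on $R$. Let $\gamma$ be a hierarchy path from $y$ to $y'$, and obtain $\gamma_0$ by removing a segment of length $\lfloor\alpha R/4\rfloor$ from each end. Take any vertex $x$ of $\gamma_0$ as base point.

There is a constant $A$ such that, for large $R$, some path of length at most $AR$ joins $y$ to $y'$ at distance at least $r=R/A$ from $x$. If not, take an ultralimit of counterexamples with $A,R\to\infty$, rescaled by $R$. The limit of the sets $L$ remains connected when the limit of $x$ is removed. So the limits of $y$ and $y'$ are joined by finitely many limits of geodesics that avoid the limit of $x$, a contradiction. We obtain steps $y=y_0,\dots,y_N=y'$ with $N\le e$.

\emph{Finding a class.} Choose $z_0\in I(y)$ whose distance from $x$ is a small fixed fraction of $\eta_1r$, and put $z_{i+1}=z_i\wedge y_{i+1}$. Each $z_i$ is within $e$ of $I(z_0)$, so $d(x,z_i)\le\eta_1r$. The vertex $z_N$ is within $e$ of both $I(y)$ and $I(y')$. Since $x\in\gamma$, the products $(y|y')_W$ are bounded, and so $d(x,z_N)\le e$.

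For large $R$, the first alternative of Lemma~\ref{lem:step} therefore fails for some $z_i$. Take the last such $i$. Then $d(x,z_{i+1})\le e$, and $z_{i+1}$ is close to $m_i=y_i\wedge y_{i+1}$ in every domain outside some class $c=c(x)$.

Make $c$ the only low class, and make every vertex of $Z$ high. Then $v\le e$ along a hierarchy path from $z_{i+1}$ to $m_i$. So $I(y_i)$ contains a vertex with $v\le e$ and $|u-\eta r/2|\le e$. Carry this vertex forwards and backwards using Lemma~\ref{lem:link}. We obtain $z^+\in I(y')$ and $z^-\in I(y)$ with $v(z^\pm)\le e$ and $u(z^\pm)\ge\eta r/3$. By Lemma~\ref{lem:count}(iv), $|z^\pm|_W\le e$ for every domain $W\notin c$.

\emph{Transferring to $\gamma$.} Fix $\eta'>0$ so that $u\le\eta r/4$ within distance $\eta'r$ of $x$. Let $p$ be a vertex in this ball that lies on $\gamma$ between $x$ and $y'$. Some $V\in c$ has $|z^+|_V\ge|p|_V+K_1$. Otherwise $(z^+\wedge p,z^+)$ would be a high move, giving $u(z^+)\le u(p)+C$. By Lemma~\ref{lem:order}(i), it follows that $|p|_W\le e$ for every $W\notin c$. The same argument applies on the other side of $x$.

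Finally, cut $\gamma_0$ into at most $e$ segments whose lengths lie between $\eta'r/2$ and $\eta'r$. If the two ends $x,x'$ of a segment had $c(x)\ne c(x')$, then all their projections would be within $e$ of each other. For large $R$ this contradicts (H1). So a single class $c$ serves for all the segments, and (H5) gives $d_c(y,y')\le\alpha R/2+e$.
\end{proof}

\begin{prop}\label{prop:order}
The graph $\A$ is not wide. If it is thick of order at most $1$, then some $H_c$ is cobounded.
\end{prop}

\begin{proof}
We have $d_Z\le d_c$, and a pseudo-Anosov orbit grows linearly in $Z$. So Lemma~\ref{lem:wide} shows that $\A$ is not wide.

Suppose that $\A$ is a $\tau$-network of a uniformly wide family $\LL$, whose members we may take to be sets of vertices. Fix $\alpha<\min\{1,1/(8C_3)\}$. By Lemma~\ref{lem:wide} and \eqref{eq:two}, two points $y,y'\in L$ at distance at least $R_0$ determine a unique class $c(y,y')$. Take $R_1\ge R_0/\alpha$, large compared with $\kappa$.

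Let $y,y',y''\in L$ satisfy $R_1\le d(y,y'')\le R=d(y,y')\le2d(y,y'')$. Some class $c''$ has $d_{c''}(y',y'')\le2\alpha R$; this is trivial if $d(y',y'')<R_0$. Suppose that $c(y,y')\ne c(y,y'')$. Then one of these two classes also differs from $c''$. Applying \eqref{eq:two} to the corresponding side of the triangle gives $R/2\le4C_3\alpha R$, which is false. So $c(y,y')=c(y,y'')$.

The quasi-geodesic in $L$ passing close to $y$ supplies points at all distances from $y$, up to bounded gaps. Hence $c(y,y')$ is the same for all $y'\in L$ with $d(y,y')\ge R_1$. Any two points of $L$ are both far from a third, so this class $c(L)$ depends only on $L$.

If the $\tau$-neighborhoods of $L$ and $L'$ have unbounded intersection, apply \eqref{eq:two} to two distant points of that intersection. This gives $c(L)=c(L')$. So all members of $\LL$ have the same class $c$.

Each $y\in L$ has a point $y'\in L$ at uniformly bounded distance with $d_c(y,y')<d(y,y')$. A $d_c$-geodesic between them must use an added edge, so $y$ is uniformly close to $P_c$. Thus $P_c$ is coarsely dense in $\A$, and $H_c$ is cobounded.
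\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If there are no classes, then $\A=Z$ is hyperbolic. By Corollary~\ref{cor:dich}, $H_c$ preserves a multicurve exactly when $c$ is rigid, so (ii) is Proposition~\ref{prop:relhyp}. Parts (iii) and (iv) follow from Propositions~\ref{prop:thick} and~\ref{prop:order}.
\end{proof}

\section{$(\Sigma,\Gamma)$ for which $\A(\Sigma,\Gamma)$ is relatively hyperbolic or thick}\label{sec:pac}

We now determine the pairs for $\A(\Sigma,\Gamma)$. A subsurface meets every allowed arc if and only if the punctures in each complementary component span no edge or loop of $\Gamma$. So if $(Y,Y')$ is a pair, then the punctures outside $Y$ are independent in $\Gamma$, and so are those outside $Y'$. Every edge therefore has one end in $Y$ and the other in $Y'$. In particular $\Gamma$ is bipartite, and the middle contains only isolated punctures. This recovers hyperbolicity when $\Gamma$ is not bipartite. On $\Sigma_0^4$ there are no classes, since distinct annuli intersect.

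Assume from now on that $\Gamma$ is bipartite and $\Sigma\ne\Sigma_0^4$. Let $A\sqcup B$ be any partition of the non-isolated punctures such that every edge joins $A$ to $B$. Exactly $\zeta$ of the sets $A,B$ are singletons. For a surface $Y\subset\Sigma$, let $\ell(Y)$ be its number of boundary curves, and let $t(Y)$ be its genus plus its number of isolated punctures.

\begin{lem}\label{lem:pairs}
Let $Y\supset A$ and $Y'\supset B$ be disjoint connected surfaces, each with connected complement. They form a pair if and only if each of them that contains just one non-isolated puncture has $t\ge1$ or $\ell\ge3$.
\end{lem}

\begin{proof}
The excluded surfaces are a once-punctured disk and a once-punctured annulus with non-separating boundary curves. Neither contains a witness, since a non-separating annulus misses some allowed arc. If neither $Y$ nor $Y'$ is excluded, their boundaries are essential. Each of them is then either a witness, or a twice-punctured disk whose boundary annulus is a witness.
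\end{proof}

\begin{lem}\label{lem:surplus}
There is a class if and only if $s\ge0$. If $s=0$, every class is rigid.
\end{lem}

\begin{proof}
Any pair can be enlarged until its middle consists of $\ell$ unpunctured annuli. Then $g+k=t(Y)+t(Y')+\ell-1$. By Lemma~\ref{lem:pairs}, either $\ell\ge3$ or $t(Y)+t(Y')\ge\zeta$. In both cases $s\ge0$.

Conversely, if $s\ge0$, there is a curve separating $A$ from $B$ whose sides satisfy Lemma~\ref{lem:pairs}. Its annulus is a witness. So is at least one of its sides, because $\Sigma\ne\Sigma_0^4$. These two witnesses lie in a class.

If the middle of a pair contains a puncture, then filling it in leaves the condition of Lemma~\ref{lem:pairs} intact and lowers $s$ by one. So $s\ge1$ by the count above.

If a pair is not thin, we may assume that $Y=Y_e$, as in the proof of Lemma~\ref{lem:middle}. With $\ell=\ell(Y)$, we have $\ell(Y')=\ell+1$ and $g+k=t(Y)+t(Y')+\ell$. The sum $t(Y)+t(Y')$ is at least $\zeta$ if $\ell=1$, and at least $\zeta-1$ if $\ell=2$. In these cases, and when $\ell\ge3$, we get $s\ge1$.
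\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:div}]
The cases $s\le0$ follow from Lemma~\ref{lem:surplus} and Theorem~\ref{thm:general}. Let $s>0$. We consider three cases.

\smallskip
\noindent\textit{(a) $g\ge1$.} Since $(g-1)+k\ge\zeta$, there is a pair whose middle is an unpunctured torus with two boundary curves. The annuli about these curves are distinct witnesses, so the pair belongs to a class $c$. By Lemma~\ref{lem:middle}, $H_c=G$.

\smallskip
\noindent\textit{(b) $g=0$ and $\zeta\ge1$.} All halves are disks, and all pairs are thin. Choose a pair in which a half contains one isolated puncture if its part of $A\sqcup B$ is a singleton, and none otherwise. Its middle contains $k-\zeta\ge1$ punctures, and it belongs to a class $c$.

We may replace either half by a disk, disjoint from the other half, in which its isolated puncture is exchanged for one from the middle. So every isolated puncture lies in the middle of some pair belonging to $c$. The punctures of $\Sigma_c$ are therefore $A\sqcup B$, and $m_c$ bounds a once-punctured disk. By Proposition~\ref{prop:structure}, $H_c=G$.

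\smallskip
In cases (a) and (b), the graph is thick of order exactly $1$. Every $\varphi$ preserves $c$, so $D_\varphi(n)\asymp n^2$ by Proposition~\ref{prop:upper} and Theorem~\ref{thm:lower}.

\smallskip
\noindent\textit{(c) $g=\zeta=0$.} Now $k\ge1$, and every admissible partition has $|A|,|B|\ge2$. The halves of any pair can be shrunk, one at a time, to disks containing only $A$ and only $B$. So for every class $c$, the surface $\Sigma_c$ is the sphere $\Sigma'$ obtained by filling in all isolated punctures, and $m_c$ is an essential curve in $\Sigma'$. No class is rigid.

Filling in the isolated punctures defines a simplicial equivariant map $\beta$ from $\A(\Sigma,\Gamma)$ to the arc graph $X$ of $\Sigma'$. This graph is hyperbolic \cite{MS}, and pseudo-Anosovs of $\Sigma'$ are loxodromic on it. The arcs missing $m_c$ form an $H_c$-invariant set of diameter at most $2$. So $H_c$ has bounded orbits in $X$, whereas $G$ does not. Hence no $H_c$ is cobounded, and the order of thickness is exactly $2$.

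Proposition~\ref{prop:upper} and Theorem~\ref{thm:lower} give $n^2\preceq D_\varphi(n)\preceq n^3$, with $D_\varphi(n)\asymp n^3$ when the image of $\varphi$ in $\PMod(\Sigma')$ is pseudo-Anosov. Such $\varphi$ exist: by \cite{Ma}, a random walk on $G$ and its image are both pseudo-Anosov with probability tending to $1$. Finally, a pseudo-Anosov in $N_p$, with $p$ isolated, preserves every class and so has quadratic divergence.
\end{proof}

\section{A non-polynomial divergence}\label{sec:log}

Label the punctures of $\Sigma=\Sigma_0^7$ by $\Z/7$. Call the fourteen triples $T_i=\{1,2,4\}+i$ and $T_i'=\{3,5,6\}+i$ \emph{special}. Each of these two families is a Fano plane. Two special triples are disjoint only if they are $T_i$ and $T_i'$, in which case the remaining puncture is $i$.

The vertices of $\A$ are the embedded chains of three arcs through four punctures such that the other three punctures do not form a special triple. Join two vertices when their intersection number is at most a fixed constant. Since $G$ is finitely generated and has finitely many orbits of vertices, the constant can be chosen so that $\A$ is connected. Then $\A$ is admissible.

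\begin{proof}[Proof of Theorem~\ref{thm:log}]
\textit{The order of thickness.} Any two punctures lie in a non-special triple, so a disk with five punctures contains a vertex. Hence the halves are the disks with four or five punctures and the disks around special triples. A pair consists of a disk around $T_i$ or $T_i'$, together with a disk around either the opposite triple or all four remaining punctures. Each half of a pair determines the index $i$.

Let $\Sigma_i$ be obtained by filling in the puncture $i$, and let $X_i$ be its curve graph. By Lemma~\ref{lem:chain}, each class $c$ has a single index $i$, and $H_c$ fixes a vertex of $X_i$. By Lemma~\ref{lem:middle}, $N_i\le H_c$. Every index occurs.

A curve with three punctures on one side and four on the other stays essential in every $\Sigma_i$. Sending a chain to the boundary of its neighborhood therefore gives Lipschitz equivariant maps $\A\to X_i$. So no $H_c$ is cobounded, and $\A$ is thick of order exactly $2$. Each paired witness has a boundary curve of this kind, so its product region has bounded image in $X_i$. Thus the maps are also Lipschitz on $Z$.

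\smallskip
\noindent\textit{The upper bound.} Filling in four punctures leaves a surface with trivial pure mapping class group. So we may write $\varphi=\nu_1\nu_2\nu_3\nu_4$ with $\nu_i\in N_i$. Put $\varphi_i=\nu_{i+1}\cdots\nu_4$, with $\varphi_4=1$. Then $\varphi^L=h_1h_2h_3h_4$, where
\[
h_i=\prod_{j=0}^{L-1}\varphi_i^j\nu_i\varphi_i^{-j}\in N_i
\]
has word length at most $C^L$ in $N_i$. Choose $L\asymp\log R$ so that these lengths are at most $\sqrt R$.

Let $f_i$ be an element for a class of index $i$, and put $f_5=f_1$. Applying Lemma~\ref{lem:detour}(i) to the generators of $N_i$ gives a remote path from $f_i^Rx$ to $h_if_i^Rx$ of length $O(R^{3/2})$. The normal subgroup $N_i\cap N_j$ contains a twist about a curve surrounding $i$ and $j$. It is therefore infinite, and so contains a pseudo-Anosov \cite{I}. By Lemma~\ref{lem:detour}(ii), there is a remote path from $f_i^Rx$ to $f_{i+1}^Rx$ of length $O(R^2)$.

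The partial products $h_1\cdots h_i$ move $x$ by $O(\sqrt R)$. So translates of these eight paths form a remote path of length $O(R^2)$ from $f_1^Rx$ to $\varphi^Lf_1^Rx$. Now repeat the proof of Proposition~\ref{prop:upper}, advancing by $\varphi^L$ at a time and then by $\varphi$ fewer than $L$ times. This gives
\[
D_\varphi(n)\preceq n^2(n/L+L)\preceq n^3/\log n.
\]

\smallskip
\noindent\textit{The lower bound.} By \cite{Ma}, we may choose a pseudo-Anosov $\varphi$ whose image is pseudo-Anosov on all seven surfaces $\Sigma_i$. Put $x_j=\varphi^jx$. Consider a path of length at most $n^3$ from $x_{-n}$ to $x_n$ at distance at least $\delta n$ from $x$. For each $|j|\le n$, it contains a vertex $y_j$ with $d_Z(x_j,y_j)\le h$, where $h=C\log n$ \cite[III.H.1.6]{BH}.

Say that a class $c$ is \emph{close to $j$} if $P_c$ comes within $h+E$ of $x_j$ in $Z$. Projecting to the appropriate $X_i$ shows that no class is close to two indices that differ by $C'\log n$ or more. Choose a set $J$ of at least $n/(C\log n)$ indices with this spacing, all satisfying $d(x,x_j)\le\delta n/2$.

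Let $j,j'\in J$ be distinct. Use the base point $x_j$ and the radius $r=\delta n/2$. Call the classes close to $j$ low, and call all other classes and all vertices of $Z$ high. By (H3), every witness with a large projection between $x_j$ and $y_j$ is low. So $v(y_j)\le h$ by Lemma~\ref{lem:count}(iv). Every witness with a large projection between $x_j$ and $y_{j'}$ has a large projection between $x_{j'}$ and $y_{j'}$. Its class is then close to $j'$, and so is high. Hence $u(y_{j'})\le C$.

By Lemmas~\ref{lem:link} and~\ref{lem:many}, the subpath between $y_j$ and $y_{j'}$ has length at least $n^2/C$. Ordering the vertices $y_j$, for $j\in J$, along the path and summing over consecutive ones gives $D_\varphi(n)\succeq n^3/\log n$.
\end{proof}

\end{document}
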